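\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{probaux}{Problem}
\newcommand{\prob}[3]{\bigskip\noindent\framebox{\parbox{0.96\textwidth}{%
\begin{probaux}{\sc #1}\\ {\sf Instance:} #2\\ {\sf Question:} #3\end{probaux}}}\bigskip}

\begin{document}

\title{Clique-colouring graphs with no long odd hole, and hereditary
2-clique-colouring of weakly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clique-colouring of a graph assigns colours to its vertices so that no
maximal complete set with at least two vertices is monochromatic. Charbit,
Penev, Thomass\'e, and Trotignon showed that no constant number of colours
suffices for perfect graphs [J. Combin. Theory Ser. B 116 (2016), 456--464],
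and general $n$-vertex graphs may need about $\sqrt{n/\log n}$ colours. We
prove that $O(\log^3 n)$ colours suffice for every graph with no odd hole. The
same holds for graphs with no long odd hole and for graphs with no long even
hole, and the colouring is found in polynomial time. In particular, the
conjecture of Ho\`ang and McDiarmid on splitting the maximum cliques of
odd-hole-free graphs holds up to a polylogarithmic factor. We then settle the
case $k=2$ of hereditary $k$-clique-colouring, which Marx left open [Theoret.
Comput. Sci. 412 (2011), 3487--3500]: it is $\Pi_3^P$-complete, even for weakly
chordal graphs.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $G$ is a finite simple graph with $n\geq 1$ vertices. A set of
pairwise adjacent vertices is \emph{complete}, and a \emph{clique} is an
inclusion-wise maximal complete set with at least two vertices. A
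\emph{$k$-clique-colouring} assigns one of $k$ colours to each vertex and leaves
no clique monochromatic. The least such $k$ is the \emph{clique-chromatic
number} $\chi_c(G)$. The largest size of a complete set is $\omega(G)$. Two
disjoint sets are \emph{complete} (resp. \emph{anticomplete}) to each other if
all (resp. none) of the edges between them are present.

A \emph{hole} is an induced cycle of length at least~4, and an \emph{antihole} is
the complement of a hole. A graph is \emph{perfect} exactly when it has no odd
hole and no odd antihole~\cite{spgt}. It is \emph{weakly chordal} if it has no
hole and no antihole with five or more vertices.

Much of the work on clique-colouring goes back to Duffus, Sands, Sauer, and
Woodrow~\cite{dssw}, who asked whether $\chi_c$ is bounded on perfect graphs.
The question was later extended to odd-hole-free graphs, and answered positively
for several subclasses~\cite{bacso,defossez06}. Ho\`ang and
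McDiarmid~\cite{hm} conjectured that two colours are enough for every
odd-hole-free graph if only the cliques of size $\omega(G)$ have to be split.
This conjecture is open. The question of Duffus et al. was answered negatively
by Charbit, Penev, Thomass\'e, and Trotignon~\cite{cptt}, whose graphs are
perfect and have no hole of length at least~5. What remains is to find how fast
$\chi_c$ can grow when odd holes are excluded.

Two kinds of upper bound are available. Joret, Micek, Reed, and
Smid~\cite{jmrs} proved that $\chi_c(G)=O(\sqrt{n/\log n})$ for all graphs, and
that this is tight. The other bounds depend on $\omega(G)$. Scott and
Seymour~\cite{ss} bounded the chromatic number of odd-hole-free graphs by a
function of $\omega$. Chudnovsky, Scott, Seymour, and Spirkl~\cite{csss} did the
same for graphs with no long odd hole, proving a conjecture of
Gy\'arf\'as~\cite{gyarfas}. Closest to our work, Chen, Hu, Wu, and
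Xu~\cite{chwx} recently partitioned suitable distance levels of an odd-hole-free
graph into $\omega^{O(\log\omega)}$ parts, in each of which every complete set
has a common neighbour. These bounds say little when $\omega$ is a power of $n$.
We know of no published bound of the form $n^{o(1)}$ for odd-hole-free graphs.

We show that $\chi_c(G)=O(\log^3 n)$, whatever the value of $\omega(G)$, as soon
as all sufficiently long holes of $G$ have the same parity
(Theorem~\ref{thm:main}). Thus the answer to the question of Duffus et al. is
positive up to a polylogarithmic factor, not only for odd-hole-free graphs but
for the whole class in the conjecture of Gy\'arf\'as. The proof uses no
decomposition theorem, and it gives a polynomial-time algorithm.

On the complexity side, Kratochv\'il and Tuza~\cite{kt} proved that
2-clique-colouring is $\mathcal{NP}$-hard for perfect graphs. Marx~\cite{marx}
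proved that it is $\Sigma_2^P$-complete in general. D\'efossez~\cite{defossez09}
obtained the same for perfect graphs, and Mac\^edo Filho, Machado, and de
Figueiredo~\cite{mmf} for weakly chordal graphs. Deleting a vertex may increase
$\chi_c$, so one also studies the \emph{hereditarily $k$-clique-colourable}
graphs, all of whose induced subgraphs are $k$-clique-colourable. Ho\`ang and
McDiarmid~\cite{hm} call them strongly $k$-divisible. Marx~\cite{marx} showed
that recognising them is $\Pi_3^P$-complete for each $k\geq3$, and left the case
$k=2$ open. We prove that this case is $\Pi_3^P$-complete too, already for weakly
chordal graphs (Theorem~\ref{thm:hereditary}).

Section~\ref{sec:bound} contains the upper bound and
Section~\ref{sec:hereditary} the complexity result. The two sections are
independent. Table~\ref{t:results} places the results among the earlier ones.

\begin{table}[ht]
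\caption{Clique-colouring bounds and complexity ($\ell$ is fixed).}
\label{t:results}
\centering\small
\begin{tabular}{|l|l||l|}
\hline
{\bf Problem} & {\bf Class} & {\bf Answer}\\
\hline\hline
Largest $\chi_c$ & All graphs & $\Theta(\sqrt{n/\log n})$ \cite{jmrs}\\
 & No odd hole of length $\geq\ell$ & $O(\log^3 n)$, Theorem~\ref{thm:main}\\
 & No even hole of length $\geq\ell$ & $O(\log^3 n)$, Theorem~\ref{thm:main}\\
 & Perfect & unbounded \cite{cptt}\\
\hline
2-clique-colouring & Weakly chordal & $\Sigma_2^P$-complete \cite{mmf}\\
\hline
Hereditary, $k\geq3$ & All graphs & $\Pi_3^P$-complete \cite{marx}\\
Hereditary, $k=2$ & Weakly chordal & $\Pi_3^P$-complete,
Theorem~\ref{thm:hereditary}\\
\hline
\end{tabular}
\end{table}

\section{Clique-colouring graphs whose long holes have the same parity}
\label{sec:bound}

In this section $\ell\geq4$ is an integer, and $G$ is a graph in which all holes
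of length at least $\ell$ have the same parity. Put
$\lambda=\lfloor\log_2 n\rfloor+1$, so that $n<2^\lambda$. For $T\subseteq V(G)$,
let $N(T)$ be the set of all vertices with a neighbour in $T$; it may meet $T$.
We identify a set of vertices with the subgraph it induces.

A set is \emph{clique-free} if it contains no clique of $G$. Here cliques are
always those of $G$, never those of a subgraph. Let $\kappa(X)$ be the least
number of clique-free sets whose union is $X$. Then $\chi_c(G)=\kappa(V(G))$, and
the following facts are immediate.
\begin{itemize}
\item $\kappa$ is monotone, and $\kappa(X\cup Y)\leq\kappa(X)+\kappa(Y)$.
\item If $X$ and $Y$ are anticomplete, then
$\kappa(X\cup Y)=\max\{\kappa(X),\kappa(Y)\}$.
\item The neighbourhood of a vertex is clique-free, so $\kappa(N(T))\leq|T|$.
\end{itemize}

The plan is to cut each distance level of $G$ in half by removing a set with
small $\kappa$, and then to recurse. Apart from a few neighbourhoods, the removed
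set lies between two connected sets with almost no edges between them. A clique
inside it would give two long holes of different parities, provided that each of
its vertices has only one neighbour on one of the sides. Working level by level
and comparing routes on the two sides follows Scott and Seymour~\cite{ss}.

The first lemma arranges the unique neighbours. It is the standard sampling
argument from radio broadcasting~\cite{bgi} and conflict-free
colouring~\cite{pt}.

\begin{lemma}
\label{lem:unique}
Let $A$ and $W$ be disjoint subsets of $V(G)$ with $W\subseteq N(A)$. There is a
family of at most $4\lambda^2$ subsets of $A$ such that each vertex of $W$ has
exactly one neighbour in some member of the family. It can be found in
polynomial time.
\end{lemma}
\begin{proof}
For $0\leq i<\lambda$, let $W_i$ consist of the vertices of $W$ whose number $d$
of neighbours in $A$ satisfies $2^i\leq d<2^{i+1}$. Select each vertex of $A$
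independently with probability $q=2^{-i-1}$. A vertex of $W_i$ has exactly one
selected neighbour with probability
\[
dq(1-q)^{d-1}\geq\tfrac12(1-q)^{1/q-1}\geq\frac1{2e}>\frac16 .
\]
So, for any subset of $W_i$, some selection serves at least a sixth of its
vertices. The method of conditional expectations finds one. Repeat this with the
vertices not yet served. Since $(5/6)^4<1/2$ and $|W_i|<2^\lambda$, none is left
after $4\lambda$ rounds. There are $\lambda$ values of $i$.
\end{proof}

Fix a vertex $r$, and let $L_j$ be the set of vertices at distance $j$ from $r$.
For the next two lemmas, fix also $j\geq2$ and write
\[
U=L_0\cup\dots\cup L_{j-2},\qquad A=L_{j-1},\qquad B=L_j .
\]
The set $U$ is connected and anticomplete to $B$. Every vertex of $A$ has a
neighbour in $U$, and every vertex of $B$ has a neighbour in $A$. Put $t=\ell-4$.

\begin{lemma}
\label{lem:boundary}
Let $A_1\subseteq A$, let $Y\subseteq B\setminus N(A_1)$, and let $D\subseteq Y$
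be connected. Let $p_0p_1\cdots p_t$ be an induced path, disjoint from $D$, with
$p_0\in A\setminus A_1$ and $p_1,\dots,p_t\in Y$. Suppose that $p_t$ is the only
vertex of this path with a neighbour in $D$. Then the set
\[
W=\bigl(B\cap N(A_1)\cap N(D)\bigr)\setminus N(\{p_0,\dots,p_t\})
\]
satisfies $\kappa(W)\leq8\lambda^2$.
\end{lemma}
\begin{proof}
For each $a\in A_1$, let $Q_a$ be a shortest path from $a$ to $p_0$ with interior
in $U$. This path is induced; it is a single edge if $a$ is adjacent to $p_0$.
We write $|P|$ for the number of edges of a path $P$.

Apply Lemma~\ref{lem:unique} to $A_1$ and $W$, and let $A'$ be a member of the
resulting family. If $x\in W$ has exactly one neighbour in $A'$, call this
neighbour $a(x)$. Divide these vertices $x$ into two sets according to the parity
of $|Q_{a(x)}|$. As $A'$ varies we obtain at most $8\lambda^2$ sets covering $W$.
It is enough to prove that each of them is clique-free.

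Suppose that one of them contains a clique $K$ of $G$. The vertex $p_t$ and all
vertices of $K$ have neighbours in the connected set $D$. So we may choose a
shortest path that starts at $p_t$, continues in $D$, and ends at a vertex $u$
with a neighbour in $K$. Since $K$ is anticomplete to $\{p_0,\dots,p_t\}$, we
have $u\in D$. Preceding this path by $p_0\cdots p_t$ gives an induced path $P$
from $p_0$ to $u$ such that
\begin{itemize}
\item $|P|\geq t+1$, and $P$ is disjoint from $K$;
\item $u$ is the only vertex of $P$ with a neighbour in $K$;
\item $P-p_0$ lies in $Y$, and so is anticomplete to $A_1\cup U$.
\end{itemize}

We now use the maximality of $K$ twice. First, $u$ is not complete to $K$, so
$K_1=K\cap N(u)$ and $K_2=K\setminus N(u)$ are both nonempty. Second, no vertex
of $A'$ is complete to $K$, so $a(x)$ is not constant on $K$. Hence there are
$y\in K_1$ and $z\in K_2$ with $a(y)\neq a(z)$. As $a(y)$ is the only neighbour
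of $y$ in $A'$, the vertex $y$ is not adjacent to $a(z)$.

Consider the two cycles
\[
C_1=p_0\,P\,u\;y\;a(y)\,Q_{a(y)}\,p_0,
\qquad
C_2=p_0\,P\,u\;y\;z\;a(z)\,Q_{a(z)}\,p_0 .
\]
Both are induced. Indeed, $P$ and the paths $Q_a$ are induced, and $P-p_0$ is
anticomplete to $Q_a-p_0$. The only neighbour of $y$ on $P$ is $u$, and $z$ has
none. Neither $y$ nor $z$ has a neighbour in $U$, and $y$ is not adjacent to
$a(z)$.

The lengths of $C_1$ and $C_2$ are $|P|+2+|Q_{a(y)}|$ and $|P|+3+|Q_{a(z)}|$.
Both are at least $t+4=\ell$. Since $|Q_{a(y)}|$ and $|Q_{a(z)}|$ have the same
parity, the two holes have different parities, a contradiction.
\end{proof}

The next lemma produces the separator. Its path is grown by the method of
Gy\'arf\'as~\cite{gyarfas}, which has been used before to find balanced
separators in graphs with no long hole~\cite{cppt}. Long holes are allowed here,
and Lemma~\ref{lem:boundary} deals with the vertices that lie on them.

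\begin{lemma}
\label{lem:separator}
Every $Z\subseteq B$ has a subset $S$ with $\kappa(S)\leq8\lambda^2+2\ell$ such
that each component of $Z\setminus S$ has at most $|Z|/2$ vertices.
\end{lemma}
\begin{proof}
Call a subset of $Z$ \emph{large} if it has more than $|Z|/2$ vertices. Any two
large sets meet. Call $Y\subseteq Z$ \emph{solid} if $Y\setminus N(T)$ has a
large component for every $T\subseteq V(G)$ with $|T|\leq t$. If $Z$ is not
solid, take $S=Z\cap N(T)$ for a set $T$ that shows this. So assume that $Z$ is
solid.

The set $Z\setminus N(A)$ is empty, and hence not solid. Adding the vertices of
$A$ one at a time, we find $A_1\subseteq A$ and $a\in A$ such that
$Y=Z\setminus N(A_1)$ is solid but $Y\setminus N(a)$ is not. Choose $T$ with
$|T|\leq t$ such that
\begin{equation}
\label{eq:shatter}
Y\setminus N(T\cup\{a\})\ \text{ has no large component.}
\end{equation}

Let $R_0$ be the large component of $Y$, and let $p_0\in A$ have a neighbour in
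$R_0$. Then $p_0\notin A_1$. Suppose that $i<t$, that $p_0\cdots p_i$ is an
induced path, and that $p_i$ has a neighbour in the large component $R_i$ of
$Y\setminus N(\{p_0,\dots,p_{i-1}\})$. Since $Y$ is solid,
$Y\setminus N(\{p_0,\dots,p_i\})$ has a large component $R_{i+1}$. It meets
$R_i$, so it is contained in $R_i$. The containment is proper, because $R_i$
contains a neighbour of $p_i$. As $R_i$ is connected, some
$p_{i+1}\in R_i\setminus R_{i+1}$ has a neighbour in $R_{i+1}$. This vertex has a
neighbour in $\{p_0,\dots,p_i\}$, for otherwise it would belong to $R_{i+1}$. It
lies in $R_i$, so that neighbour can only be $p_i$. Thus $p_0\cdots p_{i+1}$ is
an induced path, and the construction continues.

We end with a path $p_0\cdots p_t$ and a large set $D=R_t$ that satisfy the
hypotheses of Lemma~\ref{lem:boundary}. With $W$ as in that lemma, put
\[
S=Z\cap\bigl(W\cup N(T\cup\{a,p_0,\dots,p_t\})\bigr).
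\]
Then $\kappa(S)\leq8\lambda^2+2t+2\leq8\lambda^2+2\ell$.

Let $x\in Z\setminus D$ have a neighbour in $D$. We claim that $x\in S$. This is
clear if $x$ has a neighbour among $p_0,\dots,p_t$. If it has none, then
$x\notin Y$, since $D$ is a component of $Y\setminus N(\{p_0,\dots,p_{t-1}\})$.
So $x\in N(A_1)$, and therefore $x\in W$. This proves the claim.

It follows that each component of $Z\setminus S$ is disjoint from $D$ or
contained in $D$. In the first case it is not large, because $D$ is. In the
second case it is a connected subset of $Y\setminus N(T\cup\{a\})$, and it is not
large by~\eqref{eq:shatter}.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\ell\geq4$, and let $G$ be an $n$-vertex graph that has no odd hole of
length at least $\ell$, or has no even hole of length at least $\ell$. Then
\[
\chi_c(G)\leq16\lambda^3+4\ell\lambda,
\qquad\text{where }\lambda=\lfloor\log_2n\rfloor+1 .
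\]
For fixed $\ell$, such a clique-colouring can be computed in polynomial time.
\end{theorem}
\begin{proof}
We may treat each component separately, so assume that $G$ is connected. Put
$s=8\lambda^2+2\ell$ and fix $j\geq2$. We show by induction on $i$ that
$\kappa(Z)\leq is$ for every $Z\subseteq L_j$ with $|Z|<2^i$. For $i=0$ the set
$Z$ is empty. For $i\geq1$, take $S$ from Lemma~\ref{lem:separator}. The
components of $Z\setminus S$ are pairwise anticomplete, and each has fewer than
$2^{i-1}$ vertices. Hence $\kappa(Z)\leq s+(i-1)s$.

In particular $\kappa(L_j)\leq\lambda s$ for $j\geq2$. The sets $L_0=\{r\}$ and
$L_1=N(r)$ are clique-free. Distinct levels whose indices have the same parity
are anticomplete, so $\chi_c(G)\leq2\lambda s$, which is the stated bound.

For the running time, note that the sets to which Lemma~\ref{lem:separator} is
applied at a given depth of the recursion are pairwise disjoint. So it is applied
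at most $n\lambda$ times. Each application needs at most $n+1$ tests of solidity,
and each test examines $O(n^t)$ sets $T$. It also needs shortest paths and one
use of Lemma~\ref{lem:unique}. No clique is ever listed.
\end{proof}

The algorithm therefore produces a correct colouring although checking a given
clique-colouring is co$\mathcal{NP}$-complete, even for complements of bipartite
graphs~\cite{defossez09}. Every complete set of size $\omega(G)\geq2$ is a
clique, so we also obtain the following approximate form of the conjecture of
Ho\`ang and McDiarmid.

\begin{corollary}
\label{cor:divisible}
Let $G$ be an $n$-vertex odd-hole-free graph with at least one edge. Then $V(G)$
can be partitioned in polynomial time into $O(\log^3n)$ sets, none of which
contains a complete set of size $\omega(G)$. For fixed $\ell$, the same holds if
$G$ only has no odd hole of length at least~$\ell$.
\end{corollary}

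\section{Hereditary 2-clique-colouring of weakly chordal graphs}
\label{sec:hereditary}

We now consider the following problem.

\prob{Hereditary 2-clique-colouring}{A graph $G$.}{Does every induced subgraph of
$G$ have a 2-clique-colouring?}

We reduce from the standard $\Pi_3^P$-complete problem~\cite{stockmeyer,wrathall}.

\prob{Quantified satisfiability with three blocks}{Disjoint sets $X$, $Y$, $Z$ of
variables, and a disjunction $\varphi$ of terms, each term being a conjunction of
literals.}{Is it true that for every assignment to $X$ there is an assignment to
$Y$ such that $\varphi$ holds for every assignment to $Z$?}

As in~\cite{defossez09,mmf,marx}, assignments will correspond to complete sets in
a complete multipartite graph, and a true term will extend such a set. The
difficulty is that an induced subgraph may omit the vertex of a term, and so
create new cliques. We pass the one chain that forces the critical colour through
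all the terms, so that omitting a term of $\varphi$ releases the colouring.

Colours are forced by pendant 4-cycles, as in the gadgets of~\cite{mmf}. Let $H$
be a graph in which some edges are \emph{marked}. Obtain $H^*$ by adding, for
each marked edge $uv$, a path of length~3 from $u$ to $v$ with two new internal
vertices. For $U\subseteq V(H)$, a \emph{good colouring} of $U$ is a
2-clique-colouring of $H[U]$ in which the ends of each marked edge of $H[U]$ have
different colours.

\begin{lemma}
\label{lem:marked}
The graph $H^*$ is hereditarily 2-clique-colourable if, and only if, every
$U\subseteq V(H)$ has a good colouring. If $H$ is weakly chordal, then so is
$H^*$.
\end{lemma}
\begin{proof}
No new edge lies in a triangle. So if $F$ is an induced subgraph of $H^*$ and
$U=V(F)\cap V(H)$, the cliques of $F$ are the cliques of $H[U]$ and the new edges
of $F$. A good colouring of $U$ extends to $F$ by alternating the colours along
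the new paths, or along what remains of them. Conversely, given $U$, let $F$
consist of $U$ and the new paths of all marked edges of $H[U]$. Every
2-clique-colouring of $F$ restricts to a good colouring of $U$.

A new vertex lies in only one hole, of length~4. It has degree~2, so it lies in
no antihole with six or more vertices. An antihole with five vertices is a hole.
This proves the second assertion.
\end{proof}

Given an instance $(X,Y,Z,\varphi)$ with at least one term, we define the marked
graph $H$ as follows. A literal and its vertex have the same name.
\begin{itemize}
\item For each $v\in X\cup Z$, create the \emph{slot} $\{v,\overline v\}$. For
each $y\in Y$, create the two slots $\{y,y^\circ\}$ and
$\{\overline y,\overline y^{\,\circ}\}$. Create one more slot $\{w\}$. Let
$\Lambda$ be the union of the slots. Two vertices of $\Lambda$ are adjacent
exactly when they lie in different slots. The vertices $y$ and $\overline y$ with
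$y\in Y$ are \emph{free}, and the other vertices of $\Lambda$ are \emph{fixed}.
\item For each term of $\varphi$, create a \emph{group} consisting of one vertex
that represents this term. For each $x\in X$, create a group of two vertices that
represent the one-literal terms $(x)$ and $(\overline x)$. Let the groups be
$D_1,\dots,D_p$, and let $D$ be their union. There are no edges inside $D$. A
vertex $d\in D$ is adjacent to all of $\Lambda$ except the negations of the
literals in its term.
\item Create a complete set $E=\{h,e_1,\dots,e_{p-1}\}$ and a vertex $e_p$
anticomplete to $E$. Make $E\cup\{e_p\}$ complete to $M=\Lambda\cup D$. Write
$e_0=w$.
\item Mark the edge $hf$ for each fixed vertex $f$, and the edge $y\overline y$
for each $y\in Y$. Mark the edges $e_{k-1}d$ and $de_k$ for each $1\leq k\leq p$
and each $d\in D_k$.
\end{itemize}
Notice that $w$ is adjacent to every other vertex of $H$. If an assignment makes
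a literal true, we also call the vertex of that literal true, and likewise for
terms.

\begin{lemma}
\label{lem:no}
If the answer to the instance is no, then some $U\subseteq V(H)$ has no good
colouring.
\end{lemma}
\begin{proof}
Let $\alpha$ be an assignment to $X$ such that, for every assignment to $Y$, some
assignment to $Z$ falsifies $\varphi$. For each $x\in X$, delete from the group
of $x$ the vertex that is true under $\alpha$. Let $U$ be the set of remaining
vertices, and suppose that $U$ has a good colouring, with $h$ of colour~2.

All fixed vertices have colour~1, and this includes $e_0$. Since $U$ meets every
group, the marked edges give colour~1 to $e_1,\dots,e_p$ in turn. For each
$y\in Y$, exactly one of $y$ and $\overline y$ has colour~1. Let $\beta$ make that
literal true, and choose an assignment $\gamma$ to $Z$ such that
$(\alpha,\beta,\gamma)$ falsifies $\varphi$.

Let $K$ consist of $e_p$, $w$, all true literals, and the vertex $l^\circ$ for
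each false free literal $l$. This is a complete set, and all its vertices have
colour~1. It meets every slot, so no vertex of $\Lambda$ extends it. It contains
$e_p$, so no vertex of $E$ extends it. Each $d\in D\cap U$ represents a false
term. Thus the negation of one of its literals lies in $K$, and $d$ does not
extend $K$ either. Hence $K$ is a monochromatic clique of $H[U]$, a
contradiction.
\end{proof}

\begin{lemma}
\label{lem:yes}
If the answer to the instance is yes, then every $U\subseteq V(H)$ has a good
colouring.
\end{lemma}
\begin{proof}
If $U\cap M=\emptyset$, then $H[U]$ has no marked edge and at most one clique, so
there is nothing to prove.

Suppose next that $U\subseteq M$. The marked edges of $H[U]$ have the form
$y\overline y$ or $wd$. Give each slot a single colour, with different colours
for the two slots of each $y\in Y$. If $U$ meets at least two slots, do this so
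that both colours occur on $U\cap\Lambda$. For each $d\in D\cap U$ that is not
isolated in $H[U]$, choose a neighbour $f\in U$, taking $f=w$ if $w\in U$, and
colour $d$ differently from $f$. A clique containing $d$ meets the slot of $f$,
since otherwise $f$ extends it. A clique contained in $\Lambda$ meets every slot
that $U$ meets, and there are then at least two such slots. So the colouring is
good.

We may now assume that $U$ meets both $M$ and $E\cup\{e_p\}$. Each clique of
$H[U]$ is the union of a maximal complete subset of $U\cap M$ with either
$U\cap E$ or $\{e_p\}$, this second part being nonempty. There are three cases.

\medskip\noindent
\emph{Case 1: $h\notin U$ or $w\notin U$.} If $U\cap M=\{w\}$, then $h\notin U$
and $H[U]$ has no marked edge. Give $w$ colour~2 and everything else colour~1.
Otherwise, give colour~1 to the vertices of $U$ in $E\cup\{e_p,w\}$, and to each
$y\in Y$ for which both $y$ and $\overline y$ lie in $U$. Give colour~2 to the
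rest of $U$. Since $h$ and $w$ are not both present, no marked edge is
monochromatic.

A monochromatic clique would have colour~1. Its part $K$ in $M$ could then
contain only $w$ and free vertices $y$ with $\overline y\in U$. If $K$ contains
such a vertex $y$, then $\overline y$ extends $K$. If $K=\{w\}$, then any other
vertex of $U\cap M$ extends $K$. So there is no monochromatic clique.

\medskip
In the remaining cases $h,w\in U$. Then every clique of $H[U]$ contains $w$ and
one of $h$ and $e_p$. Start by giving colour~2 to $D\cup\{h\}$, colour~1 to the
fixed vertices and to $e_1,\dots,e_p$, and opposite colours to $y$ and
$\overline y$ for each $y\in Y$. No marked edge is monochromatic.

\medskip\noindent
\emph{Case 2: $h,w\in U$, and for some $1\leq k\leq p$ either $e_k\notin U$ or
$D_k\cap U=\emptyset$.} Exchange the two colours on
$\{e_k,\dots,e_p\}\cup D_{k+1}\cup\dots\cup D_p$. The only marked edges leaving
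this set join $e_k$ to $D_k$, and none of them lies in $H[U]$. Now $w$ has
colour~1, while $h$ and $e_p$ have colour~2. So the colouring is good.

\medskip\noindent
\emph{Case 3: $h,w,e_1,\dots,e_p\in U$, and $U$ meets every group.} For each
$x\in X$, choose a vertex of $U$ in the group of $x$. Let $\alpha$ be the
assignment to $X$ that makes all the chosen terms false. Let $\beta$ be an
assignment to $Y$ such that $\varphi$ holds under $\alpha$, $\beta$, and every
assignment to $Z$. Give colour~1 to the free literals that are true under
$\beta$, and colour~2 to the other free literals.

A monochromatic clique contains $w$, so it has colour~1. It therefore has the
form $K\cup\{e_p\}$ with $K\subseteq\Lambda$. The set $K$ contains no two
opposite literals, and its free literals are true under $\beta$. So some
assignment $(\alpha',\beta,\gamma)$ makes all literals in $K$ true. If
$\alpha'=\alpha$, this assignment satisfies a term of $\varphi$. If
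$\alpha'\neq\alpha$, it satisfies one of the chosen terms. In both cases some
$d\in D\cap U$ is true. The non-neighbours of $d$ in $\Lambda$ are false
literals, so $d$ is complete to $K\cup\{e_p\}$. This contradicts maximality, and
the colouring is good.
\end{proof}

\begin{theorem}
\label{thm:hereditary}
Hereditary 2-clique-colouring is $\Pi_3^P$-complete for weakly chordal graphs.
\end{theorem}
\begin{proof}
The problem asks whether, for every set of vertices, there is a 2-colouring under
which every subset fails to be a monochromatic clique of the induced subgraph.
The innermost condition is checked in polynomial time, so the problem lies in
$\Pi_3^P$.

The graph $H^*$ is built in polynomial time. By Lemmas~\ref{lem:marked},
\ref{lem:no}, and~\ref{lem:yes}, it is hereditarily 2-clique-colourable if, and
only if, the answer to the instance is yes.

By Lemma~\ref{lem:marked}, it remains to show that $H$ is weakly chordal. Let $C$
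be a hole or antihole of $H$ with at least five vertices. Its complement is
connected, so $C$ lies in $M$ or in $E\cup\{e_p\}$. The second set contains no
induced path on four vertices, so $C$ lies in $M$. Recall that $D$ has no edges,
and that each vertex of $\Lambda$ has at most one non-neighbour in $\Lambda$.

Suppose that $C$ is a hole. At least three of its vertices lie in $\Lambda$, and
at most four, since each has only two neighbours on $C$. Four such vertices would
induce a 4-cycle. Three would be consecutive on $C$, leaving two adjacent
vertices in $D$. Both are impossible.

Suppose that $C$ is an antihole. The complementary cycle has at most two vertices
in $D$, and if it has two they are consecutive. So it has three consecutive
vertices in $\Lambda$. The middle one has two non-neighbours in $\Lambda$, a
contradiction.
\end{proof}

\begin{corollary}
\label{cor:obstructions}
Unless $\mathcal{NP}=\mathrm{co}\mathcal{NP}$, the hereditarily
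2-clique-colourable weakly chordal graphs cannot be characterised by excluding,
as induced subgraphs, a family of graphs whose recognition is in $\mathcal{NP}$.
\end{corollary}
\begin{proof}
Such a family would place a $\Pi_3^P$-hard problem in co$\mathcal{NP}$.
\end{proof}

\section{Final considerations}
\label{sec:final}

Theorem~\ref{thm:main} shows that a graph whose clique-chromatic number is much
larger than $\log^3n$ has long holes of both parities. By~\cite{cptt}, the bound
cannot be replaced by a constant. We do not claim that the exponent~3 is optimal.
Two of the logarithms come from Lemma~\ref{lem:unique}, and the third from the
recursion. If $G$ has no hole of length at least $\ell$ at all, then the set $W$
of Lemma~\ref{lem:boundary} is empty, since any of its vertices would give the
hole $C_1$. The bound then drops to $4\ell\lambda$. This applies in particular to
weakly chordal graphs.

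The conjecture of Ho\`ang and McDiarmid is not settled here, because
Corollary~\ref{cor:divisible} gives $O(\log^3n)$ parts where it asks for two. A
natural next step is to decide whether odd-hole-free graphs have clique-chromatic
number polylogarithmic in $\omega$ instead of $n$. If the conjecture is true, the
graphs whose maximum cliques can be split by two colours in every induced
subgraph are exactly the odd-hole-free graphs, which are recognised in polynomial
time~\cite{detect}. By Theorem~\ref{thm:hereditary}, the same question for
maximal cliques lies at the third level of the polynomial hierarchy.

Together with the theorem of Marx, Theorem~\ref{thm:hereditary} shows that
hereditary $k$-clique-colouring is $\Pi_3^P$-complete for every $k\geq2$. We do
not know whether this remains true for perfect graphs when $k\geq3$.

\end{document}
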